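\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\oink{\mathcal O}
\newcommand\Da{\mathfrak{D}}
\newcommand\Ea{\mathfrak{E}}
\newcommand\La{\mathfrak{L}}
\newcommand\Ba{\mathfrak{B}}
\newcommand\Na{\mathfrak{N}}
\newcommand\matrici{\mathbb{M}}
\newcommand\finitum{\mathbb{F}}
\newcommand\bmattrix[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand\sbmattrix[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Non-split Eichler orders via Riemann-Roch]
{On non-split Eichler orders over function fields, via Riemann-Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arenas-Carmona and Bravo proved that, on a curve over a finite field, the non-split Eichler orders of a given
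level fall into finitely many conjugacy classes precisely when the level is multiplicity free. They also found the
levels on the projective line for which all Eichler orders split. We deduce both theorems directly
from the Riemann-Roch Theorem. Idempotents are obtained by lifting the constant $1$ through the trace, and finiteness
comes from placing every non-split order among the finitely many defined by lattices that contain the
trivial one with bounded index.
\end{abstract}

\maketitle

{\footnotesize\noindent\textbf{MSC Numbers (2020): 14H60, 11R58 (primary), 14G15, 16H10 (secondary)}}

\section{Introduction}\label{intro}

An order in a $2$-by-$2$ matrix algebra is called split when it contains a non-trivial idempotent, i.e., one other
than $0$ and $1$. Over a local field, the split orders of maximal rank are exactly the intersections of two
maximal orders, by a theorem of Hijikata \cite{Hijikata}. Such intersections are known as Eichler orders.
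Over a projective curve, an Eichler order has non-trivial idempotents near every point, but it may have none globally.

Let $X$ be a smooth irreducible projective curve over a finite field, with function field $K$, full constant field
$\finitum$ and genus $g$. Every maximal $X$-order in $\matrici_2(K)$ is the sheaf $\Da_\Lambda$ of endomorphisms of an
$X$-lattice $\Lambda$ in $K^2$, that is, of a vector bundle with generic fiber $K^2$. An Eichler order is
therefore a sheaf
$$\Ea=\Ea_{\Lambda,\Lambda'}=\Da_\Lambda\cap\Da_{\Lambda'}.$$
It is \emph{split} if the ring $\Ea(X)$ of global sections has a non-trivial idempotent. This is the same as asking for
one basis of $K^2$ that diagonalizes both $\Lambda$ and $\Lambda'$. The \emph{level} of $\Ea$ is an effective divisor
recording the relative position of the two lattices at each place (see \S\ref{eichler}), and the Eichler orders of
level $D$ form a genus $\mathbb{O}_D$. Conjugacy always refers to the action of $\mathrm{GL}_2(K)$.

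The case $D=0$ is classical. All maximal orders split when $X=\mathbb{P}^1$, by the Grothendieck-Birkhoff Theorem, and
all but finitely many classes split on any curve \cite[\S II.2]{trees}. The main results of Arenas-Carmona and
Bravo \cite[Th. 1.2 and Th. 1.3]{AB}, which first appeared in the preprint \cite{A}, settle what happens for every level:

\begin{theorem}\label{t1}
Let $D$ be an effective divisor on $X$. The non-split orders in $\mathbb{O}_D$ form finitely many
conjugacy classes if and only if $D$ is multiplicity free, i.e., all of its coefficients are $0$ or $1$.
\end{theorem}

\begin{theorem}\label{t2}
Let $D$ be an effective divisor on $X=\mathbb{P}^1$. All orders in $\mathbb{O}_D$ are split if and only if
$D\leq P_1+P_2$ for two different places $P_1$ and $P_2$ of degree $1$.
\end{theorem}

The purpose of this note is to give short proofs of these two statements. Our only tool is the Riemann-Roch Theorem,
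and the case $D=0$ is not assumed. Both ``if'' parts follow from a single inequality, Lemma \ref{key}, and both
``only if'' parts from explicit examples.

The proofs in \cite{AB} go through spinor genera and quotients of Bruhat-Tits trees. They start from Serre's description
of these quotients and add one place to the level at a time. That method also yields fundamental domains for congruence
subgroups \cite[\S5]{AB}, a separate application that we do not discuss, and Bravo \cite{Bravo} has used it to count cusps.

Other closely related work concerns quasi-parabolic bundles, since an Eichler order of multiplicity-free level is the
endomorphism sheaf of such a bundle of rank two. Schiffmann \cite[\S7]{Schiffmann} considers the number of
geometrically indecomposable ones, for rational marked points. Letellier \cite[Th. 2.2.3]{Letellier} proves
that this number is finite on $\mathbb{P}^1$, for marked points of any degree, by showing that a large gap in the
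Grothendieck-Birkhoff decomposition makes the parabolic bundle decompose. Fassarella and Loray
\cite[Prop. 2.7]{FL} use a similar gap argument on elliptic curves. The splitting of parabolic bundles on
$\mathbb{P}^1$ with two marked points, which gives the ``if'' part of Theorem \ref{t2}, is also in
\cite[Prop. 5.5]{CM}.

Lemma \ref{key} is a form of this gap principle, which for plain bundles is already in Atiyah \cite{Atiyah} and Serre
\cite[\S II.2.2]{trees}. We also borrow from \cite{Atiyah} the idea that a fixed twist gives an indecomposable bundle
enough sections, and from \cite{GL} that of counting bundles as overlattices of the trivial one. What we contribute is
a shorter route. The usual one splits the underlying bundle, adjusts the splitting to the marked lines, and then
invokes the finiteness of the set of bundles of bounded instability. Here one exact sequence replaces the first two
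steps, and Cramer's rule replaces the third. We need no Harder-Narasimhan filtration, no count of extension classes,
and not even the finiteness of the class number.

\section{Lattices and degrees}\label{lattices}

This section collects the standard facts that we use. For a place (closed point) $P$ of $X$, let
$\oink_P\subseteq K$ be its local ring, $\pi_P$ a uniformizer, and $\finitum(P)$ the residue field.
An $X$-lattice $\Lambda$ in a $K$-vector space $V$ is determined by its stalks $\Lambda_P\subseteq V$, and
$\Lambda(X)=\bigcap_P\Lambda_P$. Two lattices in $V$ have the same stalk at almost every place, and finitely
many stalks of a lattice can be replaced by arbitrary $\oink_P$-lattices in $V$. We write
$h^0(\Lambda)=\dim_\finitum\Lambda(X)$, which is finite.

The lattices in $K$ are the invertible sheaves $\La^B=\oink_X(B)$, where $B$ is a divisor, and
$\deg\La^B=\deg B$. For a lattice $\Lambda$ in $K^2$, the determinants $\det(u,v)$, with $u,v\in\Lambda_P$,
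form the stalk at $P$ of a lattice $\det\Lambda$ in $K$. We set $\deg\Lambda=\deg(\det\Lambda)$.
By a line we mean a one-dimensional subspace. For every line $W\subseteq K^2$, the sheaves $\Lambda\cap W$
and $\Lambda/(\Lambda\cap W)$ are invertible, and their degrees add up to $\deg\Lambda$.

We need the following consequences of the Riemann-Roch Theorem, see \cite[\S1.4, \S1.5]{Stichtenoth} and
\cite[\S II.2.1]{trees}. Here $\La$ is any invertible sheaf.
\begin{enumerate}
\item[(R1)] A lattice $\Lambda$ of rank $r\leq2$ satisfies $h^0(\Lambda)\geq\deg\Lambda+r(1-g)$.
\item[(R2)] If $\deg\La>2g-2$, then $H^1(X,\La)=0$.
\item[(R3)] If $h^0(\La)>0$, then $h^0(\La)\leq\deg\La+1$. In particular, $\deg\La\geq0$.
\end{enumerate}
Since $\finitum$ is finite, there are only finitely many effective divisors of any given degree
\cite[Lemma 5.1.1]{Stichtenoth}.

\section{Eichler orders and idempotents}\label{eichler}

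Let $D=\sum_Pd_PP$ be an effective divisor. Two lattices $\Lambda'\subseteq\Lambda$ in $K^2$ form a
\emph{$D$-pair} $(\Lambda,\Lambda')$ if, at every place $P$, we have
\begin{equation}\label{pair}
\Lambda'_P=\oink_Pv_P+\pi_P^{d_P}\Lambda_P\quad\textnormal{for some }v_P\in\Lambda_P\smallsetminus\pi_P\Lambda_P.
\end{equation}
Any choice of $\Lambda$, and of such vectors $v_P$ at the places in the support of $D$, defines a $D$-pair.
Note that $\La^{-D}\Lambda\subseteq\Lambda'$ and $\deg\Lambda=\deg\Lambda'+\deg D$. In a basis of $\Lambda_P$
whose first vector is $v_P$, the stalk of $\Ea=\Ea_{\Lambda,\Lambda'}$ is
\begin{equation}\label{local}
\Ea_P=\bmattrix{\oink_P}{\oink_P}{\pi_P^{d_P}\oink_P}{\oink_P}.
\end{equation}
Rescaling a stalk of a lattice does not change its maximal order. Hence, by the theory of elementary divisors, every
Eichler order is defined by a $D$-pair for some $D$. This divisor is the level of the order, and it is unique because
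the trace form on \eqref{local} has discriminant $\pi_P^{2d_P}$, up to a unit. For any divisor $B$, the \emph{twist}
$(\La^B\Lambda,\La^B\Lambda')$ is a $D$-pair defining the same order, with both degrees increased by $2\deg B$.

\begin{lemma}\label{key}
Let $(\Lambda,\Lambda')$ be a $D$-pair, where $D$ is multiplicity free. If $\Ea=\Ea_{\Lambda,\Lambda'}$ is
non-split, then every line $W\subseteq K^2$ satisfies
$$2\deg(\Lambda'\cap W)\leq\deg\Lambda+2g-2.$$
\end{lemma}

\begin{proof}
A matrix with image in $W$ acts on $W$ as multiplication by its trace. So it is a non-trivial idempotent if the trace
is $1$, and it lies in the one-dimensional space $\mathrm{Hom}_K(K^2/W,W)$ if the trace is $0$.
Let $\Ba\subseteq\Ea$ be the subsheaf of matrices with image in $W$, and let
$\Na=\Ea\cap\mathrm{Hom}_K(K^2/W,W)$. We claim that the sequence
$$0\longrightarrow\Na\longrightarrow\Ba\stackrel{\mathrm{tr}}{\longrightarrow}\oink_X\longrightarrow0$$
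is exact. Only surjectivity on stalks needs proof. In the basis used in \eqref{local}, the line $W$ is spanned either by
$(y,1)$ with $y\in\oink_P$, or by $(1,x)$ with $x\in\pi_P\oink_P$. As $d_P\leq1$, the matrix $\sbmattrix0y01$ or
$\sbmattrix10x0$, respectively, is an element of $\Ba_P$ with trace $1$. The claim follows.

Since $\Ea$ is non-split, $1$ is not the trace of a global section of $\Ba$. Thus $H^1(X,\Na)\neq0$, and (R2)
gives $\deg\Na\leq2g-2$. On the other hand, a matrix sending $\Lambda_P$ into $\Lambda'_P$ preserves both of them, so
$\Na$ contains $\mathcal{H}om\big(\Lambda/(\Lambda\cap W),\Lambda'\cap W\big)$. Therefore
$$\deg\Na\geq\deg(\Lambda'\cap W)+\deg(\Lambda\cap W)-\deg\Lambda\geq2\deg(\Lambda'\cap W)-\deg\Lambda.\qedhere$$
\end{proof}

\begin{lemma}\label{constant}
Let $D$ be multiplicity free. If its support contains a place of degree larger than $1$, or three places of degree
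$1$, then $\mathbb{O}_D$ contains a non-split order.
\end{lemma}

\begin{proof}
Take $\Lambda=\oink_X^2$, so that $\Da_\Lambda(X)=\matrici_2(\finitum)$. By \eqref{pair}, choosing $\Lambda'$ amounts to
choosing a line $\ell_P\subseteq\finitum(P)^2$ for each $P$ in the support of $D$, and $\Ea_{\Lambda,\Lambda'}(X)$
consists of the matrices in $\matrici_2(\finitum)$ that leave every $\ell_P$ invariant. A non-trivial idempotent of
$\matrici_2(\finitum)$ has exactly two invariant lines over any extension of $\finitum$, namely its kernel and its image,
and both are defined over $\finitum$. It suffices to choose one line not defined over $\finitum$ in the first case,
and the lines spanned by $(1,0)$, $(0,1)$ and $(1,1)$ in the second.
\end{proof}

\section{Proof of Theorem \ref{t1} and Theorem \ref{t2}}

We deal first with levels that have a multiple point.

\begin{lemma}\label{infinite}
If $2P\leq D$ for some place $P$, then $\mathbb{O}_D$ contains infinitely many conjugacy classes of non-split orders.
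\end{lemma}

\begin{proof}
Fix a place $Q$ outside the support of $D$, and write $\pi=\pi_P$. For $n\geq1$, let $\Ea_n$ be the order of a $D$-pair
$(\Lambda,\Lambda')$ with $\Lambda=\La^{nQ}\times\oink_X$ and $v_P=(1,\pi)$. As $\La^{-nQ}(X)=0$, every
$A\in\Ea_n(X)$ has the form $\sbmattrix ab0c$, with $a,c\in\finitum$ and $b\in\La^{nQ}(X)\subseteq\oink_P$.
Since $Av_P\in\Lambda'_P\subseteq\oink_Pv_P+\pi^2\Lambda_P$, we have
$$\det(v_P,Av_P)=(c-a)\pi-b\pi^2\in\pi^2\oink_P.$$
Hence $a=c$, so $A$ has a single eigenvalue and is not a non-trivial idempotent. Thus $\Ea_n$ is non-split.

For $b\in\La^{nQ-D}(X)$, the matrix $\sbmattrix0b00$ sends $\Lambda$ into $\La^{-D}\Lambda\subseteq\Lambda'$, so it belongs to
$\Ea_n(X)$. By (R1), the conjugacy invariant $h^0(\Ea_n)$ tends to infinity with $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $D$ is not bounded by a sum of two different places of degree $1$, then Lemma \ref{constant} or Lemma \ref{infinite}
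provides a non-split order.

Conversely, assume $D\leq P_1+P_2$ as in the statement. Any order in $\mathbb{O}_D$ is defined, after a twist, by a
$D$-pair with $\deg\Lambda'\in\{-1,0\}$. Then $\deg\Lambda\leq1$, unless $D=P_1+P_2$ and $\deg\Lambda'=0$.
In that case we replace the stalks $(\Lambda_{P_1},\Lambda'_{P_1})$ by $(\Lambda'_{P_1},\pi_{P_1}\Lambda_{P_1})$, which
gives a $D$-pair for the same order with both degrees lowered by $1$. So we can always assume
$\deg\Lambda'\geq-1$ and $\deg\Lambda\leq1$. By (R1), the lattice $\Lambda'$ has a non-zero global section. If $W$ is the
line it spans, then $2\deg(\Lambda'\cap W)\geq0>\deg\Lambda-2$, and the order is split by Lemma \ref{key}.
\end{proof}

\begin{lemma}\label{finite}
If $D$ is multiplicity free, then $\mathbb{O}_D$ contains only finitely many conjugacy classes of non-split orders.
\end{lemma}

\begin{proof}
Fix a place $Q$ and set $m=6g+2\deg D$. Twisting by a multiple of $Q$, we can define any non-split order in $\mathbb{O}_D$ by
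a $D$-pair with $m\leq\deg\Lambda<m+2\deg Q$. For every line $W\subseteq K^2$ we then have
$$h^0(\Lambda'\cap W)\ \leq\ \tfrac12\deg\Lambda+g\ <\ \deg\Lambda-\deg D+2-2g\ \leq\ h^0(\Lambda').$$
The first inequality follows from Lemma \ref{key} and (R3), the second from $\deg\Lambda\geq m$, and the third from (R1).
Hence $\Lambda'(X)$ lies in no line, so it contains a basis of $K^2$. After a conjugation, we can assume this is the
canonical basis $\{e_1,e_2\}$.

Write $\det\Lambda=\La^C$. The divisor $C$ is effective, because $1=\det(e_1,e_2)$ is a global section of $\La^C$, and
$\deg C<m+2\deg Q$. The coordinates of a vector $v\in\Lambda_P$ are $\det(v,e_2)$ and $\det(e_1,v)$, which lie in $\La^C_P$.
Therefore
$$\oink_X\times\oink_X\ \subseteq\ \Lambda'\ \subseteq\ \Lambda\ \subseteq\ \La^C\times\La^C.$$
There are finitely many possibilities for $C$. For each of them, $\Lambda$ and $\Lambda'$ are determined by two
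subgroups of the finite group $\bigoplus_P(\La^C_P/\oink_P)^2$. This leaves finitely many pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Lemma \ref{finite} if $D$ is multiplicity free, and Lemma \ref{infinite} otherwise.
\end{proof}

\begin{remark}
The finiteness of $\finitum$ was used only in the final count of Lemma \ref{finite}. Theorem \ref{t2} and the ``only if'' part
of Theorem \ref{t1} thus hold over an arbitrary constant field.
\end{remark}

\end{document}
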